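\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[linesnumbered, vlined, ruled]{algorithm2e}
\usepackage{cite}

\def\R{\mathbb{R}}
\def\TD{\mathrm{TD}}
\def\TvD{\mathrm{TvD}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\newtheorem{observation}{Observation}

\begin{document}

\title{On the Ratio of Tukey Depth to Tverberg Depth and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
For a finite set $P$ in $\R^d$ and a point $o$, the Tukey depth of $o$ is the smallest number of points of $P$ in a closed halfspace containing $o$, and the Tverberg depth of $o$ is the largest number of disjoint subsets of $P$ whose convex hulls all contain $o$. Tukey depth $t$ is known to imply Tverberg depth at least $\lceil t/d\rceil$, and Schnider asked how far this can be improved. We settle the question in $\R^3$: the Tverberg depth is always at least $\lceil t/2\rceil$, and this is best possible for every $t$. For $d\geq 4$, we raise the bound to $\lceil (t-1)/(d-1)\rceil$. As a consequence, every $(2k-1)$-fold covering of the sphere by finitely many closed hemispheres splits into $k$ coverings, and so does every $(2k-1)$-fold covering of a planar convex set by finitely many closed halfplanes. In both cases the previous bound was $3k-2$, and $2k-1$ is optimal.
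\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a multiset of $n$ points in $\R^d$ and let $o$ be a query point. We say that a subset of $P$ {\em captures} $o$ if its convex hull contains $o$. The {\em Tukey depth}~\cite{ref:Tukey75} of $o$, denoted by $\TD(P)$, is the minimum number of points of $P$ in a closed halfspace containing $o$. Equivalently, it is the minimum number of points that must be deleted so that the rest do not capture $o$. The {\em Tverberg depth} of $o$, denoted by $\TvD(P)$, is the maximum number of pairwise disjoint subsets that capture $o$. Thus the two depths are the transversal number and the packing number of the same family of subsets, and $\TvD(P)\leq\TD(P)$.

In this paper, we study how much smaller the Tverberg depth can be. In the plane the answer is known: $\TvD(P)=\min\{\TD(P),\lfloor n/3\rfloor\}$ for points in general position~\cite{ref:Birch59,ref:Reay79} (see also~\cite{ref:HarPeled21}). Avis~\cite{ref:Avis93} showed that Tukey depth no longer determines Tverberg depth in this way in $\R^3$. For general $d$, one can repeatedly remove a simplex containing $o$. Each removal lowers the Tukey depth by at most $d$, so
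\[
\TvD(P)\geq \lceil \TD(P)/d\rceil .
\]
This bound appears in the work of Amenta, Bern, Eppstein, and Teng~\cite{ref:Amenta00}, and it is used in approximation algorithms for Tverberg partitions~\cite{ref:HarPeled21,ref:Rolnick16}. Schnider~\cite{ref:Schnider21} asked how much the factor $1/d$ can be improved. To our knowledge, no better factor was known for any $d\geq 3$.

We answer the question completely for $d=3$. We prove that $\TvD(P)\geq\lceil \TD(P)/2\rceil$, and that equality is attained for every value of $\TD(P)$. For $d\geq 4$, we prove $\TvD(P)\geq\lceil (\TD(P)-1)/(d-1)\rceil$. Neither bound assumes general position. We do not determine the best factor for $d\geq 4$, which now lies between $1/(d-1)$ and $2/(d+1)$.

\paragraph{\bf The cover decomposition problem.}
A family of regions is an {\em $m$-fold covering} of a set if each point of the set lies in at least $m$ of the regions. The cover decomposition problem asks for the smallest $m$ such that every $m$-fold covering splits into $k$ coverings. For finite families of halfplanes, Smorodinsky and Yuditsky~\cite{ref:Smorodinsky12} proved that $m=3k-2$ suffices and that $m\geq 2k-1$ is necessary. Fulek~\cite{ref:Fulek10} showed that the answer is $3$ for $k=2$, and Keszegh and P\'alv\"olgyi~\cite{ref:Keszegh19} extended the bound $3k-2$ to pseudohalfplanes. These results allow the covered set to be arbitrary.

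Our result in $\R^3$ shows that the answer is exactly $2k-1$ when the covered set is required to be convex, and in particular when it is the whole plane. We do not close the gap for nonconvex sets. The answer is also $2k-1$ for coverings of the sphere by closed hemispheres, where removing simplices greedily gives $3k-2$.

\paragraph{\bf Other related work.}
Tverberg's theorem~\cite{ref:Tverberg66} says that some point has Tverberg depth at least $\lceil n/(d+1)\rceil$, but it gives no information about a prescribed point. Hell~\cite{ref:Hell08} studied the number of partitions of $P$ into simplices that all contain a prescribed point. Schnider~\cite{ref:Schnider21} proved that all depth measures satisfying four natural axioms, which he calls super-additive, lie between $\TvD$ and $\TD$. By our result, any two of them differ by a factor of at most $2$ in $\R^3$.

\paragraph{\bf Our approach.}
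We use local search. We fix a ray from $o$, maintain $k$ disjoint simplices that meet the ray, and pull the farthest one toward $o$. The idea of exchanging points to shrink such a distance goes back to B\'ar\'any's proof of the colorful Carath\'eodory theorem~\cite{ref:Barany82} and to Tverberg and Vre\'cica's proof of Tverberg's theorem~\cite{ref:TverbergVrecica93}.

Moving a single point does not always make progress. We show that when it does not, the depth assumption forces a special configuration formed by two of the simplices and the unused points. In this configuration, the two simplices can be taken apart and reassembled. In $\R^3$, this comes down to an elementary fact about a triangle and three directions, and it needs only one unused point, which is exactly what the optimal bound allows. For $d\geq 4$, more unused points are available, and we combine Radon's theorem with a parity theorem of Hell~\cite{ref:Hell08}.

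\paragraph{\bf Outline.}
Section~\ref{sec:pre} collects notation and the tools for handling degenerate inputs. Section~\ref{sec:algo} gives the local search and proves it correct, apart from the exchange operation. Section~\ref{sec:exchange} supplies that operation and derives the depth bounds. Tightness and cover decomposition are treated in Section~\ref{sec:tight}.

\section{Preliminaries}
\label{sec:pre}

Throughout the paper, $d\geq 3$ and $o$ is the origin. A subset that captures $o$ is called {\em capturing}. We write $\conv(A)$ for the convex hull of $A$ and $\cone(A)$ for the set of nonnegative linear combinations of $A$. We say that $P$ is in {\em general position} if no $d+1$ points of $P\cup\{o\}$ lie on a common hyperplane.

The minimum in the definition of $\TD(P)$ is attained by a halfspace with $o$ on its boundary. If no point of $P$ is at $o$, then we can tilt such a halfspace slightly about $o$ so that its boundary avoids $P$ and no new point enters it.

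The next two lemmas will reduce our problem to the case of general position.

\begin{lemma}\label{lem:small}
If $S$ is a capturing subset of minimum size and $|S|\leq d$, then $\TD(P\setminus S)\geq \TD(P)-(d-1)$.
\end{lemma}
\begin{proof}
This is clear if $|S|=1$. Otherwise, no point of $P$ is at $o$. Take a closed halfspace that contains exactly $\TD(P\setminus S)$ points of $P\setminus S$ and whose boundary passes through $o$ and avoids $P$. It cannot contain all of $S$, because $S$ would then lie in an open halfspace that misses $o$. Hence it contains at most $\TD(P\setminus S)+d-1$ points of $P$.
\qed
\end{proof}

\begin{lemma}\label{lem:perturb}
If no subset of at most $d$ points is capturing, then $P$ can be perturbed into general position without changing $\TD(P)$ or $\TvD(P)$.
\end{lemma}
\begin{proof}
A subset that is not capturing remains so under small perturbations. By Carath\'eodory's theorem and the assumption, a capturing subset contains the vertices of a $d$-simplex with $o$ in its interior, so it remains capturing. Both depths depend only on which subsets are capturing.
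\qed
\end{proof}

We also need the following standard bound on the number of points.

\begin{lemma}\label{lem:size}
If $n\geq d$ and every $d$ points of $P$ are linearly independent, then $n\geq 2\cdot\TD(P)+d-1$.
\end{lemma}
\begin{proof}
The hyperplane through $o$ and $d-1$ points of $P$ contains no other point of $P$. As the $d-1$ points are linearly independent, a slight tilt about $o$ moves all of them to whichever open side we choose. Therefore, each open side of the original hyperplane contains at least $\TD(P)$ points.
\qed
\end{proof}

\section{Algorithm description and correctness}
\label{sec:algo}

In this section, $P$ is in general position and $k\geq 1$ is an integer such that
\begin{equation}\label{eq:assume}
\TD(P)\geq (d-1)(k-1)+1
\qquad\text{and}\qquad
n\geq
\begin{cases}
4k & \text{if } d=3,\\
(d+1)k+d-1 & \text{if } d\geq 4.
\end{cases}
\end{equation}
We give an algorithm that takes $k-1$ disjoint capturing sets and produces $k$ of them. It is described in Section~\ref{sec:description} and analyzed in Section~\ref{sec:correct}.

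\subsection{Algorithm description}
\label{sec:description}

Let $S_1,\ldots,S_{k-1}$ be the given sets. By Carath\'eodory's theorem, we may assume that each has $d+1$ points. Let $S_k$ consist of any $d$ of the remaining points.

\paragraph{\bf The ray.}
Call a hyperplane {\em spanned} if it passes through $d$ points of $P$. A spanned hyperplane contains exactly $d$ points of $P$ and does not contain $o$. We fix a ray $\rho=\{\tau z:\tau\geq 0\}$ that meets $\conv(S_k)$ and has no point on two distinct spanned hyperplanes. Such a ray exists because the directions that meet the relative interior of $\conv(S_k)$ form a nonempty open set, while the forbidden directions lie in finitely many hyperplanes through $o$.

\begin{observation}\label{obser:ray}
Suppose that a point $p\in\rho$ lies in $\conv(G)$, where $G\subseteq P$ and $|G|\leq d$. Then $|G|=d$, $p$ is in the relative interior of $\conv(G)$, and $p\neq o$. Moreover, no other subset of at most $d$ points of $P$ contains $p$ in its convex hull.
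\end{observation}
\begin{proof}
Any set of at most $d-1$ points of $P$ lies on two distinct spanned hyperplanes, so its convex hull misses $\rho$. This gives the first two claims. The other two hold because $p$ lies on exactly one spanned hyperplane, which misses $o$ and contains only $d$ points of $P$.
\qed
\end{proof}

For a set $S\subseteq P$ whose convex hull meets $\rho$, define
\[
cost(S)=\min\{\tau\geq 0:\tau z\in\conv(S)\}.
\]
So $S$ is capturing if and only if $cost(S)=0$. A {\em configuration} is a collection of $k$ disjoint subsets of $P$, each of which has at most $d+1$ points and has a convex hull that meets $\rho$. Its {\em value} is the largest cost of its sets. A point of $P$ is {\em free} if it belongs to none of the sets. The sets $S_1,\ldots,S_k$ form a configuration, and our goal is a configuration of value $0$.

\paragraph{\bf The critical facet.}
Consider a configuration of value $s>0$, and let $p=sz$. If a set $S$ has cost $s$, then $p$ is not an interior point of $\conv(S)$, so $p\in\conv(G)$ for some $G\subseteq S$ with $|G|\leq d$. By Observation~\ref{obser:ray}, $G$ has $d$ points and is determined by $p$. Since the sets are disjoint, $S$ is the only set of cost $s$. We call $G$ the {\em critical facet}.

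Let $u$ be the linear function such that the hyperplane spanned by $G$ is $\{x: u(x)=s\}$. Note that $u(\tau z)=\tau$. We say that a point $x$ is {\em in front} if $u(x)<s$ and {\em behind} if $u(x)>s$. Every point of $P\setminus G$ is either in front or behind.

Each iteration of Algorithm~\ref{algo:main} shrinks $S$ to $G$ and then modifies $G$ and at most one other set. We refer to Line~\ref{ln:exchange} as the {\em exchange operation}.

\begin{algorithm}[h]
\caption{}
\label{algo:main}
\SetAlgoNoLine
\KwIn{The configuration $S_1,\ldots,S_k$ and the ray $\rho$}
\KwOut{$k$ disjoint capturing sets}
\BlankLine
\While{the value $s$ of the configuration is positive}{
  $p\leftarrow sz$, and replace the set of cost $s$ by the critical facet $G$\;
  \eIf{some free point $h$ is in front}{
    add $h$ to $G$\;\label{ln:add}
  }{
    find a set $F=H\cup\{f\}$ of the configuration with $|H|=d$ and $u\leq 0$ on $H$\;\label{ln:find}
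    \uIf{$p\notin\conv(F)$}{
      find $h\in H$ with $cost(F\setminus\{h\})<s$, and move $h$ from $F$ to $G$\;\label{ln:move}
    }
    \uElseIf{$p\notin\conv(H\cup\{b\})$ for some free point $b$}{
      find $h\in H$ with $p\in\conv((F\setminus\{h\})\cup\{b\})$, move $h$ from $F$ to $G$, and add $b$ to $F$\;\label{ln:swap}
    }
    \Else{
      replace $G$ and $F$ by two sets of cost less than $s$, using their points and the free points\;\label{ln:exchange}
    }
  }
}
\Return the configuration\;
\end{algorithm}

\subsection{Algorithm correctness}
\label{sec:correct}

We show that every step can be carried out and that each iteration lowers the value. Fix an iteration. All sets other than $G$ have cost less than $s$, so it is enough to check that the modified sets have cost less than $s$. The following observation gives two ways to do so.

\begin{observation}\label{obser:progress}
\begin{enumerate}
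\item[(1)] If $h\in P$ is in front, then $cost(G\cup\{h\})<s$.
\item[(2)] If $X\subseteq P$, $|X|\leq d+1$, $G\not\subseteq X$, and $p\in\conv(X)$, then $p$ is in the interior of $\conv(X)$. In particular, $cost(X)<s$.
\end{enumerate}
\end{observation}
\begin{proof}
For (1), $p$ is in the relative interior of the facet $\conv(G)$ of the simplex $\conv(G\cup\{h\})$. Hence the simplex contains all points that are in front and sufficiently close to $p$, including $\tau z$ for $\tau$ slightly smaller than $s$.

For (2), if $p$ were not an interior point, then it would lie in the convex hull of at most $d$ points of $X$. By Observation~\ref{obser:ray}, these points would form $G$, a contradiction.
\qed
\end{proof}

Observation~\ref{obser:progress}(1) takes care of Line~\ref{ln:add}. From now on, we assume that all free points are behind. The next lemma justifies Line~\ref{ln:find}. It is the only step of the iteration that uses the Tukey depth.

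\begin{lemma}\label{lem:find}
The configuration has a set $F=H\cup\{f\}$ of $d+1$ points such that $u\leq 0$ on $H$. Moreover, $\conv(H)$ does not meet $\rho$.
\end{lemma}
\begin{proof}
By \eqref{eq:assume}, the closed halfspace $\{x:u(x)\leq 0\}$ contains at least $(d-1)(k-1)+1$ points of $P$. They are all in front, so none of them is free or in $G$. Hence one of the other $k-1$ sets, say $F$, contains $d$ of them. Let $H$ consist of these $d$ points.

The only point of $\rho$ with $u\leq 0$ is $o$, and $o\notin\conv(H)$ by general position. Thus $\conv(H)$ misses $\rho$. As $\conv(F)$ meets $\rho$, the set $F$ has one more point $f$.
\qed
\end{proof}

All points of $H$ are in front. By Observation~\ref{obser:progress}(1), adding any of them to $G$ brings the cost of $G$ below $s$. In Lines~\ref{ln:move} and~\ref{ln:swap}, it thus remains to check the set $F$.

\begin{lemma}\label{lem:simple}
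In Lines~\ref{ln:move} and~\ref{ln:swap}, the point $h$ exists and the modified set $F$ has cost less than $s$.
\end{lemma}
\begin{proof}
First suppose that $p\notin\conv(F)$. Since $cost(F)<s$, the last point $q$ of $\rho$ in $\conv(F)$ comes before $p$. It lies on a facet $\conv(F\setminus\{h\})$, so $cost(F\setminus\{h\})<s$. Since $\conv(H)$ misses $\rho$, we have $h\neq f$, that is, $h\in H$.

Now suppose that $p\in\conv(F)$ and that $b$ is a free point with $p\notin\conv(H\cup\{b\})$. The ray from $p$ in the direction $p-b$ leaves $\conv(F)$ at a point $x$ of some facet $\conv(F\setminus\{h\})$. As $p$ is on the segment from $x$ to $b$, it lies in the convex hull of $F'=(F\setminus\{h\})\cup\{b\}$. By the choice of $b$, we have $h\neq f$, so $h\in H$. Finally, $F'$ is disjoint from $G$, and Observation~\ref{obser:progress}(2) gives $cost(F')<s$.
\qed
\end{proof}

We are left with the exchange operation. It rests on the following lemma, whose proof is the subject of Section~\ref{sec:exchange}.

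\begin{lemma}\label{lem:exchange}
Let $G$ be a set of $d$ affinely independent points in $\R^d$, and let $p$ be in the relative interior of $\conv(G)$. Let $H$ and $B$ be sets lying strictly on opposite sides of the hyperplane spanned by $G$, such that $|H|=d$ and $p$ is in the interior of $\conv(H\cup\{b\})$ for every $b\in B$. Suppose that $|B|\geq 2$ if $d=3$, and $|B|\geq d+1$ if $d\geq 4$. Then $G\cup H\cup B$ has two disjoint subsets $X_1$ and $X_2$ such that $p\in\conv(X_1)\cap\conv(X_2)$ and neither subset contains all of $G$.
\end{lemma}

Suppose that the algorithm reaches Line~\ref{ln:exchange}, and let $B$ consist of $f$ and all free points. Then $p\in\conv(H\cup\{b\})$ for every $b\in B$, and $p$ is an interior point by Observation~\ref{obser:progress}(2). The free points are behind. So is $f$, because $p\in\conv(H\cup\{f\})$ and $H$ is in front. Every point of $P$ outside $G\cup H\cup B$ belongs to one of the other $k-2$ sets. Hence,
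\[
|B|\geq n-2d-(d+1)(k-2)=n-(d+1)k+2 .
\]
By \eqref{eq:assume}, this is at least $2$ if $d=3$ and at least $d+1$ if $d\geq 4$.

Therefore, Lemma~\ref{lem:exchange} applies. By Carath\'eodory's theorem, we may shrink each of $X_1$ and $X_2$ to at most $d+1$ points while keeping $p$ in its convex hull. Both sets then have cost less than $s$ by Observation~\ref{obser:progress}(2), and they replace $G$ and $F$.

We have shown that every iteration lowers the value. As there are finitely many configurations, the algorithm stops with $k$ disjoint capturing sets. If \eqref{eq:assume} holds for $k$, then it holds for all smaller positive integers. Starting with no sets and running the algorithm $k$ times, we obtain the following.

\begin{lemma}\label{lem:generic}
If $P$ is in general position and \eqref{eq:assume} holds, then $\TvD(P)\geq k$.
\end{lemma}

\paragraph{\bf Remark.}
No set is the critical facet twice, so Algorithm~\ref{algo:main} has at most $\binom{n}{d}$ iterations. For fixed $d$, each takes $O(n)$ time.

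\section{The exchange operation}
\label{sec:exchange}

This section proves Lemma~\ref{lem:exchange}. Section~\ref{sec:project} restates it in dimension $d-1$, and the next two subsections handle $d=3$ and $d\geq 4$. Section~\ref{sec:summary} then derives the depth bounds.

\subsection{Projecting from $p$}
\label{sec:project}

For the proof of Lemma~\ref{lem:exchange} only, we place the origin at $p$. We choose coordinates so that the last coordinate is zero on $G$, positive on $H$, and negative on $B$. Multiplying individual points by positive scalars does not change whether the origin lies in the convex hull of a subset, or in its interior. We may thus write the points $g\in G$, $h\in H$, and $b\in B$ as
\[
g=(\bar g,0),\qquad h=(\bar h,1),\qquad b=(-\bar b,-1),
\]
with $\bar g,\bar h,\bar b\in\R^{d-1}$ and $\sum_{g\in G}\bar g=0$. For a subset $A$ of $G$, $H$, or $B$, let $\bar A=\{\bar a:a\in A\}$, counted with multiplicity.

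Any $d-1$ vectors of $\bar G$ form a basis of $\R^{d-1}$. Since $p$ is in the interior of $\conv(H\cup\{b\})$, the set $\bar H$ is the vertex set of a $(d-1)$-simplex with $\bar b$ in its interior, for every $b\in B$. We will think of $\bar H$ and $\bar B$ as points and of $\bar G$ as directions.

\begin{observation}\label{obser:lift}
Let $G'\subseteq G$, $H'\subseteq H$, and $B'\subseteq B$. If $\conv(\bar B')$ intersects $\conv(\bar H')+\cone(\bar G')$, then $p\in\conv(G'\cup H'\cup B')$.
\end{observation}
\begin{proof}
Suppose that $\sum\beta_b\bar b=\sum\alpha_h\bar h+\sum\gamma_g\bar g$, where all coefficients are nonnegative and $\sum\beta_b=\sum\alpha_h=1$. Then $\sum\beta_b b+\sum\alpha_h h+\sum\gamma_g g=0$. Dividing by the sum of the coefficients expresses the origin $p$ as a convex combination.
\qed
\end{proof}

\subsection{The three-dimensional case}
\label{sec:three}

Let $d=3$, $G=\{g_1,g_2,g_3\}$, and $H=\{h_1,h_2,h_3\}$. Let $T$ be the triangle $\conv(\bar H)$, and let $e_i$ be its side opposite $\bar h_i$. Define $C_j=\cone(\bar G\setminus\{\bar g_j\})$. The three cones $C_1,C_2,C_3$ cover the plane. Indeed, any vector can be written as $\sum a_j\bar g_j$, and subtracting $\min_j a_j$ from all coefficients does not change the sum.

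\begin{lemma}\label{lem:triangle}
For any two interior points $y$ and $y'$ of $T$, there are indices $i$ and $j$ such that
\[
y\in e_i+\cone(\{\bar g_j\})\qquad\text{and}\qquad y'\in \bar h_i+C_j .
\]
\end{lemma}
\begin{proof}
For each $j$, let $x_j$ be the point where the ray from $y$ in the direction $-\bar g_j$ leaves $T$, and choose $i(j)$ with $x_j\in e_{i(j)}$. Then $y\in e_{i(j)}+\cone(\{\bar g_j\})$. It suffices to find $j$ with $y'-\bar h_{i(j)}\in C_j$. There are two cases.

\begin{enumerate}
\item
Two of the rays leave through the same side, say $i(1)=i(2)=i$. Let $\lambda$ be the affine function that is $0$ on $e_i$ and $1$ at $\bar h_i$. Since $\lambda(y)>0$ and $\lambda(x_1)=\lambda(x_2)=0$, the function $\lambda$ increases in both directions $\bar g_1$ and $\bar g_2$. On the other hand, $\lambda(y')<\lambda(\bar h_i)$. Hence $y'-\bar h_i$ is not in $C_3=\cone(\{\bar g_1,\bar g_2\})$. It must then be in $C_1$ or $C_2$, and either one gives the desired index.

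\item
The indices $i(1),i(2),i(3)$ are distinct. After relabeling $H$, we may assume that $i(j)=j$ for all $j$. The three rays cut the plane into the sectors $y-C_1$, $y-C_2$, and $y-C_3$. Let $\{j,l,m\}=\{1,2,3\}$. The sector $y-C_j$ is bounded by the rays through $x_l$ and $x_m$, so it contains the arc of the boundary of $T$ from $x_l$ to $x_m$ that avoids $x_j$. As $x_l\in e_l$, $x_m\in e_m$, and $x_j\in e_j$, this arc passes through the common endpoint $\bar h_j$ of $e_l$ and $e_m$. Thus $y-\bar h_j\in C_j$ for every $j$.

Now choose $j$ with $y'-y\in C_j$. Since $C_j$ is a convex cone, $y'-\bar h_j=(y'-y)+(y-\bar h_j)\in C_j$.
\qed
\end{enumerate}
\end{proof}

Take two points $b,b'\in B$ and apply Lemma~\ref{lem:triangle} with $y=\bar b$ and $y'=\bar b'$. Define
\[
X_1=(H\setminus\{h_i\})\cup\{g_j,b\},\qquad X_2=(G\setminus\{g_j\})\cup\{h_i,b'\}.
\]
These sets are disjoint, and neither contains all of $G$. By Observation~\ref{obser:lift}, both convex hulls contain $p$. Hence Lemma~\ref{lem:exchange} holds for $d=3$.

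\subsection{The higher-dimensional case}
\label{sec:higher}

Let $d\geq 4$. We use the following theorem, which is the case of two parts in~\cite{ref:Hell08}.

\begin{lemma}[Hell~\cite{ref:Hell08}]\label{lem:hell}
Let $D\geq 1$, and let $Y$ be a set of $2(D+1)$ points in $\R^D$ such that $Y$ together with the origin is in general position. Then the number of unordered partitions of $Y$ into two sets of size $D+1$, each containing the origin in its convex hull, is even.
\end{lemma}

Since $\bar B$ has at least $d+1$ points in $\R^{d-1}$, Radon's theorem gives disjoint sets $B_1,B_2\subseteq B$ and a point $y\in\conv(\bar B_1)\cap\conv(\bar B_2)$. All points of $\bar B$ are in the interior of $\conv(\bar H)$, and therefore so is $y$.

Consider the $2d$ vectors of $\bar G$ and $\bar H-y$ in $\R^{d-1}$. Each of these two sets has the origin in the interior of its convex hull, and this remains true when the vectors are slightly perturbed into general position. By Lemma~\ref{lem:hell}, the perturbed vectors have a second partition into two sets of size $d$ whose convex hulls contain the origin. Along a sequence of perturbations tending to zero, some such second partition occurs infinitely often. Passing to the limit, we obtain partitions $G=G_1\cup G_2$ and $H=H_1\cup H_2$ such that the convex hull of $\bar G_i\cup(\bar H_i-y)$ contains the origin for $i=1,2$. Since both parts have $d$ elements and the partition differs from the original one, $G_1$ and $G_2$ are proper subsets of $G$.

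Fix $i\in\{1,2\}$. There are nonnegative coefficients, not all zero, with
\[
\sum_{h\in H_i}\alpha_h(\bar h-y)+\sum_{g\in G_i}\gamma_g\bar g=0 .
\]
The vectors of $\bar G_i$ are linearly independent, so some $\alpha_h$ is positive. Dividing by $\sum\alpha_h$ gives $y\in\conv(\bar H_i)+\cone(\bar G_i)$. By Observation~\ref{obser:lift}, the convex hull of $X_i=G_i\cup H_i\cup B_i$ contains $p$. The sets $X_1$ and $X_2$ are disjoint and neither contains all of $G$. This completes the proof of Lemma~\ref{lem:exchange}.

\subsection{Putting it all together}
\label{sec:summary}

We return to the origin $o$ and drop the general position assumption. Let $c=1$ if $d=3$ and $c=2$ if $d\geq 4$. We prove by induction on $k\geq 1$ that, for every finite multiset $P$,
\[
\TD(P)\geq (d-1)(k-1)+c \quad\Longrightarrow\quad \TvD(P)\geq k .
\]
For $k=1$, the Tukey depth is positive and $P$ itself is capturing.

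Let $k\geq 2$, and let $S$ be a capturing subset of minimum size. If $|S|\leq d$, then Lemma~\ref{lem:small} and the induction hypothesis give $k-1$ disjoint capturing sets in $P\setminus S$, and $S$ is the $k$-th one. Otherwise, by Lemma~\ref{lem:perturb}, we may assume that $P$ is in general position. For $d=3$, Lemma~\ref{lem:size} gives $n\geq 2(2k-1)+2=4k$. For $d\geq 4$, it gives
\[
n\geq 2(d-1)(k-1)+4+(d-1)=(d+1)k+(d-1)+(d-3)(k-2)\geq (d+1)k+d-1 .
\]
In both cases \eqref{eq:assume} holds, and $\TvD(P)\geq k$ by Lemma~\ref{lem:generic}. Taking $k$ as large as possible, we arrive at our main result.

\begin{theorem}\label{theo:main}
Let $P$ be a finite multiset in $\R^d$, and let $o$ be a point of Tukey depth $t$ with respect to $P$. The Tverberg depth of $o$ is at least $\lceil t/2\rceil$ if $d=3$, and at least $\lceil (t-1)/(d-1)\rceil$ if $d\geq 4$.
\end{theorem}

\section{Tightness and cover decomposition}
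\label{sec:tight}

\subsection{A matching example}

We use the standard alternating moment curve construction for Gale's lemma~\cite{ref:Gale56}. Given $t\geq 1$, let $n=2t+d-1$, and let $P$ consist of the points
\[
v_i=(-1)^i(1,i,i^2,\ldots,i^{d-1}),\qquad 1\leq i\leq n .
\]
Every $d$ of them are linearly independent. Hence every capturing set has at least $d+1$ points, and $\TvD(P)\leq\lfloor n/(d+1)\rfloor$. Also, $\TD(P)\leq t$ by Lemma~\ref{lem:size}.

To see that $\TD(P)\geq t$, consider a halfspace whose boundary passes through $o$ and avoids $P$. It contains $v_i$ if and only if $(-1)^i\varphi(i)>0$, where $\varphi$ is a polynomial of degree at most $d-1$. The sign of $\varphi$ changes in at most $d-1$ of the $n-1$ pairs $(i,i+1)$. In each of the other pairs, of which there are at least $2t-1$, the halfspace contains one of $v_i$ and $v_{i+1}$. A point belongs to at most two pairs, so the halfspace contains at least $t$ points.

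\begin{theorem}\label{theo:tight}
For every $d\geq 3$ and $t\geq 1$, there is a set in $\R^d$ with respect to which $o$ has Tukey depth $t$ and Tverberg depth at most $\lfloor (2t+d-1)/(d+1)\rfloor$. In particular, the smallest possible Tverberg depth of a point of Tukey depth $t$ in $\R^3$ is exactly $\lceil t/2\rceil$.
\end{theorem}

\subsection{Coverings by hemispheres and halfplanes}

We allow a family of regions to contain repeated members. To split a covering into $k$ coverings, it is enough to find $k$ disjoint subfamilies that are coverings, as the remaining members can be assigned arbitrarily.

\paragraph{\bf Hemispheres.}
Represent each closed hemisphere of the unit sphere in $\R^3$ by its center, and let $P$ be the multiset of centers. The number of hemispheres containing a point $x$ equals the number of centers $v$ with $\langle v,x\rangle\geq 0$. Hence the family is an $m$-fold covering of the sphere if and only if $\TD(P)\geq m$, and a subfamily is a covering if and only if its centers capture $o$. By Theorem~\ref{theo:main}, a $(2k-1)$-fold covering splits into $k$ coverings. For $k\geq 2$, normalizing the points of Theorem~\ref{theo:tight} with $t=2k-2$ gives a $(2k-2)$-fold covering that does not.

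\paragraph{\bf Halfplanes.}
Let $m=2k-1$, and consider an $m$-fold covering of a nonempty convex set $K\subseteq\R^2$ by finitely many closed halfplanes. Call two points of $K$ equivalent if they lie in the same halfplanes, and let $W$ contain one point from each class. Then $W$ is finite, and a subfamily covers $K$ if and only if it covers $W$.

Enlarge every halfplane by a translation small enough that it gains no point of $W$ and has no point of $W$ on its boundary. Every point of $\conv(W)\subseteq K$ is now in the interior of at least $m$ halfplanes. The points with this property form an open set, which therefore contains a bounded convex polygon $Q$ with $W$ in its interior.

Write the interior of each enlarged halfplane as $\{x:\langle v,(x,1)\rangle>0\}$ with $v\in\R^3$. Write $Q=\{x:\langle w_j,(x,1)\rangle\leq 0 \text{ for all } j\}$, with one vector $w_j$ for each side. Let $P$ consist of the vectors $v$ and $m$ copies of each $w_j$.

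We claim that $\TD(P)\geq m$. Let $a\in\R^3$ be nonzero. If $\langle w_j,a\rangle>0$ for some $j$, then the $m$ copies of $w_j$ have positive inner product with $a$. Otherwise, since $Q$ is bounded and has nonempty interior, $a$ is a positive multiple of $(x,1)$ for some $x\in Q$. Then at least $m$ of the vectors $v$ have positive inner product with $a$. The claim follows.

By Theorem~\ref{theo:main}, $P$ has $k$ disjoint capturing subsets. Let $S$ be one of them and let $x\in W$. No vector of $P$ is orthogonal to $(x,1)$, so some vector of $S$ has positive inner product with $(x,1)$. It is not a copy of any $w_j$, because $x\in Q$. Hence it represents a halfplane containing $x$. The original halfplanes represented in $S$ thus cover $W$, and so they cover $K$.

To see that $2k-1$ is optimal even when $K$ is the whole plane, we adapt the lower bound example of~\cite{ref:Smorodinsky12}. For $k\geq 2$, take a regular $(2k-1)$-gon $R$. For each vertex, take a halfplane that contains all of $R$ except a small corner at that vertex, with the corners pairwise disjoint. For each side, take $2k-2$ copies of the closed halfplane that is bounded by the line through the side and misses the interior of $R$. Together these form a $(2k-2)$-fold covering of the plane. Covering the interior of $R$ requires at least two of the $2k-1$ halfplanes of the first kind, so there are at most $k-1$ disjoint coverings.

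\begin{theorem}\label{theo:cover}
Every $(2k-1)$-fold covering of the two-dimensional sphere by finitely many closed hemispheres splits into $k$ coverings. So does every $(2k-1)$-fold covering of a convex set in the plane by finitely many closed halfplanes. In neither statement can $2k-1$ be replaced by $2k-2$.
\end{theorem}

\end{document}
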